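\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\U{{\mathrm U}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\bE{{\mathbf E}}
\def\bP{{\mathbf P}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Ad{\operatorname{Ad}}
\def\st{\operatorname{st}}
\def\Var{\operatorname{Var}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{The split Casimir operator and Wilson loops on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lemoine's large $N$ estimates for the Wilson loop of a
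contractible simple loop, in $\U(N)$ Yang--Mills theory on a closed orientable surface of
genus $g\geq1$. The Wilson loop expectation is the Laplace transform of a random
eigenvalue of the split Casimir operator. This eigenvalue is centred and has variance
$O(N^{-2})$, so that Taylor's formula gives the result. One argument covers the
expectation and the variance in every genus. On the torus it improves the error
$O(N^{-1+\varepsilon})$ to $O(N^{-2})$, which is the exact order for the expectation. We
also recover the finite $N$ formulas and the large $g$ limit.
\end{abstract}

\section{Introduction}

\subsection{Yang--Mills measure and Wilson loops}

The Yang--Mills measure on a surface attaches a random unitary matrix $H_\ell$ to each
loop $\ell$. Its mathematical construction goes back to Driver \cite{Dri}, Sengupta
\cite{Sen} and L\'evy \cite{Lev03}. We shall need only the law of one such matrix, which
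we now recall.

Equip the Lie algebra $\mathfrak u(N)$ with the inner product
$\langle X,Y\rangle=N\Tr(X^*Y)$, and let $(X_a)_{1\leq a\leq N^2}$ be an orthonormal
basis. Let $\Delta=\sum_aX_a^2$ be the Laplacian of $\U(N)$, and $p_t$ the kernel of
$e^{t\Delta/2}$ with respect to the Haar probability measure. Throughout the paper, the
surface is closed, connected and orientable, with genus $g\geq1$ and area $T>0$, and
$\ell$ is a simple loop bounding a disk of area $t\in(0,T)$. For a continuous central
function $f$, the \emph{Driver--Sengupta formula} reads
\begin{equation}\label{eq:DS}
\E[f(H_\ell)]=\frac1{Z_N(g,T)}\int_{\U(N)^{2g+1}}f(x)\,p_t(x)\,
p_{T-t}\big(x[y_1,z_1]\cdots[y_g,z_g]\big)\,dx\prod_{i=1}^gdy_i\,dz_i,
\end{equation}
where $Z_N(g,T)$ normalises the total mass to $1$. We write $\tr$ for the trace of a
square matrix of any size divided by that size. The \emph{Wilson loop} is the complex
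random variable $\tr(H_\ell)$, and its variance is
$\E[|\tr(H_\ell)|^2]-|\E[\tr(H_\ell)]|^2$.

\subsection{The split Casimir operator}

Let $\widehat\U(N)$ be the set of highest weights
$\lambda=(\lambda_1\geq\cdots\geq\lambda_N)\in\Z^N$. The same letter will stand for a
highest weight, for the corresponding irreducible unitary representation, and for its
differential. Thus the matrices $\lambda(X)$, $X\in\mathfrak u(N)$, are skew-Hermitian.
We denote the dimension by $d_\lambda$ and the character by $\chi_\lambda$. The
\emph{Casimir number} $c_2(\lambda)\geq0$ satisfies
\begin{equation}\label{eq:casimir}
\sum_a\lambda(X_a)^2=-c_2(\lambda)\,\mathrm{Id},\qquad
c_2(\lambda)=\frac1N\Big(\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\Big).
\end{equation}
The normalisation constant in \eqref{eq:DS} equals
$\sum_\lambda d_\lambda^{2-2g}e^{-\frac T2c_2(\lambda)}$, as we check in
Section~\ref{sec:exact}. Hence
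\begin{equation}\label{eq:measure}
\bP(\lambda)=\frac{d_\lambda^{2-2g}\,e^{-\frac T2c_2(\lambda)}}{Z_N(g,T)}
\end{equation}
is a probability measure on $\widehat\U(N)$, whose expectation we denote by $\bE$. For
$g=1$ it is the Gaussian measure studied in \cite{LM}.

The \emph{split Casimir operator} of $\rho,\lambda\in\widehat\U(N)$ is the Hermitian
matrix
\[
\Omega_{\rho,\lambda}=\sum_a\rho(X_a)\otimes\lambda(X_a).
\]
It does not depend on the orthonormal basis. Our starting point is the identity
\[
\E[\tr\rho(H_\ell)]=e^{-\frac t2c_2(\rho)}\,\bE\big[\tr e^{t\Omega_{\rho,\lambda}}\big].
\]
When the exponential is expanded, the term of order zero gives the large $N$ limit, and
the term of order one vanishes by symmetry. The remainder is controlled by
$\tr\Omega_{\rho,\lambda}^2$, which is $c_2(\lambda)/N^2$ when $\rho$ is the standard
representation. This is the source of the rate $N^{-2}$.

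\subsection{Main results}

The four statements below correspond to Theorems 1.1--1.4 of Lemoine \cite{Lem25}; we
refer throughout to the arXiv version of that paper. Write $\mu\searrow\lambda$, or
$\lambda\nearrow\mu$, when the highest weight $\mu$ results from increasing one entry of
$\lambda$ by $1$.

\begin{theorem}\label{thm:exact}
For all $N\geq1$, $g\geq1$ and $0<t<T$,
\begin{align}
\E[\tr(H_\ell)]&=\bE\Big[\sum_{\mu:\,\mu\searrow\lambda}\frac{d_\mu}{Nd_\lambda}
e^{-\frac t2(c_2(\mu)-c_2(\lambda))}\Big],\label{eq:exact1}\\
\E[|\tr(H_\ell)|^2]&=\bE\Big[\sum_{\nu:\,\nu\searrow\lambda}\ \sum_{\mu:\,\mu\nearrow\nu}
\frac{d_\mu}{N^2d_\lambda}e^{-\frac t2(c_2(\mu)-c_2(\lambda))}\Big].\label{eq:exact2}
\end{align}
\end{theorem}

In \cite{Lem25} the double sum appears as a single sum over $\mu$. It has to be read with
multiplicity, since $\mu=\lambda$ occurs once for every $\nu\searrow\lambda$.

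The next two theorems are the main object of this paper.

\begin{theorem}\label{thm:exp}
For every $T>0$ there is $C_T>0$ such that, for all $N\geq2$, $g\geq1$ and $0<t<T$,
\[
\frac{t^2}{C_TN^2}\leq\E[\tr(H_\ell)]-e^{-\frac t2}\leq\frac{C_T\,t^2}{N^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:var}
For every $T>0$ there is $C_T>0$ such that, for all $N\geq2$, $g\geq1$ and $0<t<T$,
\[
\Var[\tr(H_\ell)]\leq\frac{C_T\,t}{N^2}.
\]
\end{theorem}

The upper bounds of \cite{Lem25} are $O(N^{-2})$ for $g\geq2$ and $O(N^{-1+\varepsilon})$
for $g=1$, with $g$ and $t$ fixed. Theorems~\ref{thm:exp} and~\ref{thm:var} contain them,
and show that the torus is not an exception.

For the last result, let $\theta(q)=\sum_{n\in\Z}q^{n^2}$.

\begin{theorem}\label{thm:genus}
Let $N\geq2$ and $0<t<T$. As $g\to\infty$, with implied constants depending only on $T$,
\begin{align}
\E[\tr(H_\ell)]&=\frac{e^{-t/2}}{\theta(e^{-T/2})}\sum_{n\in\Z}
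e^{-\frac T2n^2-\frac{tn}N}+O(4^{-g}),\label{eq:genus1}\\
\E[|\tr(H_\ell)|^2]&=\frac1{N^2}+\Big(1-\frac1{N^2}\Big)e^{-t}+O(4^{-g}).\label{eq:genus2}
\end{align}
The variance of $\tr(H_\ell)$ has a strictly positive limit.
\end{theorem}

The factor $1-N^{-2}$ in \eqref{eq:genus2} is missing in \cite[Theorem 1.4]{Lem25}, whose
proof takes the dimension of the adjoint representation to be $N^2$ instead of $N^2-1$.
Without this factor the limit would exceed $1$ for small $t$, whereas
$|\tr(H_\ell)|\leq1$.

\subsection{Related works}

\subsubsection{Wilson loops on compact surfaces}

Hall \cite{Hal} conjectured that $\tr(H_\ell)$ has a deterministic limit, and Dahlqvist
and Lemoine \cite{DL} proved it for all loops contained in a disk. They compare the
measure with the planar one, using the convergence of partition functions
(see also \cite{Lem22}). Our formula \eqref{eq:mixture} is the character expansion of the
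density in this comparison. That density is at most $Z_N(g,T-t)/Z_N(g,T)$, so their
method can be made quantitative: for fixed $t<T$ it bounds the variance by $O(N^{-2})$
and the error in the expectation by $O(N^{-1})$. A bound on the density alone does not
detect the cancellation that brings the latter down to $O(N^{-2})$.

The proof in \cite{Lem25} treats four cases: expectation or variance, and $g=1$ or
$g\geq2$. It relies on an encoding of highest weights by pairs of partitions, on
deviation inequalities and an expansion of $Z_N(1,T)$ from \cite{LM}, on asymptotics of
dimensions, and on branching rules for the symmetric groups. None of these is used below.
Theorems~\ref{thm:exp} and~\ref{thm:var} need neither Pieri's rule nor Weyl's dimension
formula, and a crude upper bound replaces the limit of the partition function.

General loops lie outside our scope. For these, see L\'evy's exact formula \cite{Lev26}
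and Dahlqvist's proof of convergence in genus $g\geq2$ \cite{Dah26}.

\subsubsection{Casimir operators}

The algebraic ingredients are classical. Exponentials of Casimir operators on tensor
products are the usual way of computing moments of the unitary Brownian motion
\cite{Xu,Lev08,Dah17}. For the standard representation $\rho$, the spectral distribution
of $\Omega_{\rho,\lambda}$ is an affine image of the Perelomov--Popov measure of
$\lambda$ \cite{PP,BG}, and Lemma~\ref{lem:omega}(ii) is the familiar computation
relating the Dynkin index to the Casimir number. The idea of centring a highest weight at
its middle entry comes from \cite{Lem22}, and Lemma~\ref{lem:Z} is a variant of a bound
in \cite{LM}. What we add is the observation that the first two moments of
$\Omega_{\rho,\lambda}$ suffice for the theorem.

\section{Preliminary tools}

Besides \eqref{eq:casimir} and Schur's orthogonality relations, we use two standard facts
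on the heat kernel; see \cite{Far} for background. The first is the expansion
\begin{equation}\label{eq:heat}
p_s=\sum_{\lambda\in\widehat\U(N)}e^{-\frac s2c_2(\lambda)}d_\lambda\chi_\lambda,
\qquad s>0,
\end{equation}
which converges absolutely and uniformly. The second is that, for every
finite-dimensional representation $\pi$,
\begin{equation}\label{eq:semigroup}
\int_{\U(N)}\pi(x)\,p_t(x)\,dx=\exp\Big(\frac t2\sum_a\pi(X_a)^2\Big).
\end{equation}
Indeed, by the heat equation the two sides solve the same linear differential equation in
$t$, and both tend to the identity as $t\to0$.

\subsection{A bound on Gaussian sums}

\begin{lemma}\label{lem:Z}
Let $s>0$ and $q=e^{-s/4}$. For all $N\geq1$,
\[
\sum_{\lambda\in\widehat\U(N)}e^{-\frac s2c_2(\lambda)}\leq
M(s):=\theta(q)\prod_{j\geq1}(1-q^j)^{-2}<\infty.
\]
\end{lemma}

\begin{proof}
A highest weight is determined by its middle entry $n=\lambda_{\lceil N/2\rceil}$ and its
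gaps $m_k=\lambda_k-\lambda_{k+1}\geq0$, for $1\leq k<N$. By monotonicity, at least $N/2$
entries satisfy $|\lambda_i|\geq|n|$. Moreover
$\sum_{i<j}(\lambda_i-\lambda_j)=\sum_kk(N-k)m_k$. So \eqref{eq:casimir} gives
\[
c_2(\lambda)\geq\frac12\Big(n^2+\sum_{k=1}^{N-1}\min(k,N-k)\,m_k\Big).
\]
Summing over $n$ and over each $m_k$ bounds the series by
$\theta(q)\prod_k(1-q^{\min(k,N-k)})^{-1}$. Each positive integer is equal to
$\min(k,N-k)$ for at most two values of $k$.
\end{proof}

\subsection{Estimates on the split Casimir operator}

For $\rho\in\widehat\U(N)$, the formula $b_\rho(X,Y)=-\tr(\rho(X)\rho(Y))$ defines a real
symmetric nonnegative bilinear form on $\mathfrak u(N)$. Its trace is $c_2(\rho)$, by
\eqref{eq:casimir}. Let
\[
\kappa(\rho)=\max_{\|X\|=1}b_\rho(X,X)
\]
be its largest eigenvalue. We write $\bar\lambda$ for the complex conjugate of the
representation $\lambda$. It has the same dimension and Casimir number as $\lambda$.

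\begin{lemma}\label{lem:omega}
For all $\rho,\lambda\in\widehat\U(N)$:
\begin{enumerate}
\item[(i)] $\tr\Omega_{\rho,\bar\lambda}=-\tr\Omega_{\rho,\lambda}$;
\item[(ii)] $\tr\Omega_{\rho,\lambda}^2\leq\kappa(\rho)\,c_2(\lambda)$;
\item[(iii)] every eigenvalue of $\Omega_{\rho,\lambda}$ is at most
$c_2(\rho)+\frac14c_2(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\tr\Omega_{\rho,\lambda}=\sum_a\tr\rho(X_a)\tr\lambda(X_a)$, and each
$\tr\lambda(X_a)$ is purely imaginary.

(ii) In an orthonormal basis that diagonalises $b_\rho$,
\[
\tr\Omega_{\rho,\lambda}^2=\sum_{a,a'}b_\rho(X_a,X_{a'})\,b_\lambda(X_a,X_{a'})
=\sum_ab_\rho(X_a,X_a)\,b_\lambda(X_a,X_a)\leq\kappa(\rho)\,c_2(\lambda).
\]

(iii) The square of a skew-Hermitian matrix is nonpositive, so
\[
0\geq\sum_a\big(2\rho(X_a)\otimes1+1\otimes\lambda(X_a)\big)^2
=4\Omega_{\rho,\lambda}-4c_2(\rho)-c_2(\lambda).\qedhere
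\]
\end{proof}

Only two representations $\rho$ will be needed, with $N\geq2$. The first is the standard
representation $\st$ on $\C^N$, of highest weight $(1,0,\ldots,0)$. The second is the
adjoint representation $\Ad$ on traceless complex matrices, of highest weight
$(1,0,\ldots,0,-1)$. Its character is $|\Tr x|^2-1$, whence
\begin{equation}\label{eq:square}
|\tr x|^2=\frac1{N^2}+\Big(1-\frac1{N^2}\Big)\tr\Ad(x).
\end{equation}
If $X\in\mathfrak u(N)$ has eigenvalues $iu_1,\ldots,iu_N$, then $\|X\|^2=N\sum_ju_j^2$
and
\[
b_{\st}(X,X)=\frac1N\sum_ju_j^2,\qquad
b_{\Ad}(X,X)=\frac1{N^2-1}\sum_{j,k}(u_j-u_k)^2\leq\frac{2N}{N^2-1}\sum_ju_j^2.
\]
Together with \eqref{eq:casimir}, this yields
\begin{equation}\label{eq:values}
c_2(\st)=1,\quad\kappa(\st)=\frac1{N^2},\qquad
c_2(\Ad)=2,\quad\kappa(\Ad)\leq\frac2{N^2-1}.
\end{equation}
Finally, the one-dimensional representations are the powers $\det^n$, $n\in\Z$, with
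$c_2(\det^n)=n^2$. Taking $X_1=\frac iN\mathrm{Id}$ and the other $X_a$ traceless, we
find
\begin{equation}\label{eq:det}
\Omega_{\st,\det^n}=-\frac nN\,\mathrm{Id},\qquad\Omega_{\Ad,\det^n}=0.
\end{equation}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

We first integrate out the commutators, in the usual way. By Schur orthogonality,
\[
\iint\lambda(yzy^{-1}z^{-1})\,dz\,dy
=\frac1{d_\lambda}\int\lambda(y)\,\chi_\lambda(y^{-1})\,dy=d_\lambda^{-2}\,\mathrm{Id}.
\]
Expand $p_{T-t}$ in \eqref{eq:DS} by \eqref{eq:heat}, and apply this identity $g$ times.
The result is
\begin{equation}\label{eq:mixture}
\E[f(H_\ell)]=\frac1{Z_N(g,T)}\sum_\lambda d_\lambda^{2-2g}e^{-\frac{T-t}2c_2(\lambda)}
\int_{\U(N)}f(x)\,\tr\lambda(x)\,p_t(x)\,dx.
\end{equation}
For $f=1$ the integral is $e^{-\frac t2c_2(\lambda)}$ by \eqref{eq:semigroup}, so
\eqref{eq:measure} is indeed a probability measure. Considering the trivial
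representation, and using $d_\lambda^{2-2g}\leq1$ with Lemma~\ref{lem:Z}, we also get
\begin{equation}\label{eq:Zbounds}
1\leq Z_N(g,T)\leq M(T).
\end{equation}

\begin{proposition}\label{prop:laplace}
For every $\rho\in\widehat\U(N)$,
\[
\E[\tr\rho(H_\ell)]=e^{-\frac t2c_2(\rho)}\,\bE\big[\tr e^{t\Omega_{\rho,\lambda}}\big].
\]
\end{proposition}

\begin{proof}
The representation $\pi=\rho\otimes\lambda$ satisfies
$\tr\pi(x)=\tr\rho(x)\tr\lambda(x)$ and
\[
\sum_a\pi(X_a)^2=\sum_a\big(\rho(X_a)\otimes1+1\otimes\lambda(X_a)\big)^2
=2\Omega_{\rho,\lambda}-c_2(\rho)-c_2(\lambda).
\]
By \eqref{eq:semigroup}, the integral in \eqref{eq:mixture} with $f=\tr\rho$ is therefore
$e^{-\frac t2(c_2(\rho)+c_2(\lambda))}\tr e^{t\Omega_{\rho,\lambda}}$.
\end{proof}

The explicit formulas follow just as quickly. They play no role in the later sections.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Pieri's rule \cite[\S15.3]{FH} states that
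$\Tr(x)\chi_\lambda(x)=\sum_{\nu\searrow\lambda}\chi_\nu(x)$. The characters form an
orthonormal basis of central functions, so taking adjoints gives
$\overline{\Tr(x)}\chi_\nu(x)=\sum_{\mu\nearrow\nu}\chi_\mu(x)$. Insert these identities
in \eqref{eq:mixture}, with $f=\tr$ and then $f=|\tr|^2$. It remains to use
$\int\chi_\mu(x)p_t(x)\,dx=d_\mu e^{-\frac t2c_2(\mu)}$, which is the trace of
\eqref{eq:semigroup}.
\end{proof}

\section{Large $N$ asymptotics}

Both theorems come from the following estimate, in which $K_T=\frac3TM(T/4)$.

\begin{proposition}\label{prop:main}
For all $N\geq1$, $g\geq1$, $0<t<T$ and $\rho\in\widehat\U(N)$,
\[
0\leq\E[\tr\rho(H_\ell)]-e^{-\frac t2c_2(\rho)}
\leq\frac12K_T\,t^2e^{\frac t2c_2(\rho)}\,\kappa(\rho).
\]
\end{proposition}

\begin{proof}
Put $R(\lambda)=\tr\big(e^{t\Omega_{\rho,\lambda}}-1-t\Omega_{\rho,\lambda}\big)$. If
$A\geq0$ and $y\leq A$, Taylor's formula gives $0\leq e^y-1-y\leq\frac12y^2e^A$. Apply
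this to the eigenvalues of $t\Omega_{\rho,\lambda}$. By Lemma~\ref{lem:omega}(ii) and
(iii),
\begin{equation}\label{eq:R}
0\leq R(\lambda)\leq\frac12t^2\kappa(\rho)\,e^{tc_2(\rho)}\,
c_2(\lambda)\,e^{\frac T4c_2(\lambda)}.
\end{equation}
We have $\bP(\lambda)\leq e^{-\frac T2c_2(\lambda)}$ by \eqref{eq:Zbounds}, and
$ce^{-Tc/8}\leq3/T$ for all $c\geq0$. Thus Lemma~\ref{lem:Z} gives
\begin{equation}\label{eq:moment}
\bE\big[c_2(\lambda)\,e^{\frac T4c_2(\lambda)}\big]
\leq\frac3T\sum_\lambda e^{-\frac T8c_2(\lambda)}\leq K_T.
\end{equation}
In particular $\tr\Omega_{\rho,\lambda}$, whose square is at most
$\kappa(\rho)c_2(\lambda)$, is integrable. Its mean is zero, by Lemma~\ref{lem:omega}(i)
and the symmetry $\bP(\bar\lambda)=\bP(\lambda)$. Proposition~\ref{prop:laplace} now
becomes
\begin{equation}\label{eq:error}
\E[\tr\rho(H_\ell)]-e^{-\frac t2c_2(\rho)}=e^{-\frac t2c_2(\rho)}\,\bE[R(\lambda)],
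\end{equation}
and we conclude by \eqref{eq:R} and \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Take $\rho=\st$. By \eqref{eq:values}, Proposition~\ref{prop:main} says that
\begin{equation}\label{eq:mean}
0\leq\E[\tr(H_\ell)]-e^{-\frac t2}\leq\frac{K_T\,t^2e^{t/2}}{2N^2},
\end{equation}
which contains the upper bound. For the lower bound, recall that $R\geq0$ and keep only
$\lambda=\det^{\pm1}$ in \eqref{eq:error}. By \eqref{eq:det} and \eqref{eq:Zbounds},
\[
\E[\tr(H_\ell)]-e^{-\frac t2}
\geq\frac{e^{-(t+T)/2}}{Z_N(g,T)}\Big(2\cosh\frac tN-2\Big)
\geq\frac{e^{-T}}{M(T)}\,\frac{t^2}{N^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Take $\rho=\Ad$. Proposition~\ref{prop:main}, with \eqref{eq:square} and
\eqref{eq:values}, gives
\[
\E[|\tr(H_\ell)|^2]\leq e^{-t}+\frac{1-e^{-t}+K_T\,t^2e^t}{N^2}.
\]
On the other hand $|\E[\tr(H_\ell)]|^2\geq e^{-t}$ by \eqref{eq:mean}. The variance is
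therefore at most $(1+K_TTe^T)\,t/N^2$.
\end{proof}

\section{Large $g$ asymptotics}

In this regime only the one-dimensional representations survive in
Proposition~\ref{prop:laplace}.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $\rho$ be $\st$ or $\Ad$. Lemma~\ref{lem:omega}(iii) gives
$0\leq\tr e^{t\Omega_{\rho,\lambda}}\leq e^{2T+\frac T4c_2(\lambda)}$, so that by
Lemma~\ref{lem:Z},
\[
\sum_\lambda e^{-\frac T2c_2(\lambda)}\tr e^{t\Omega_{\rho,\lambda}}\leq e^{2T}M(T/2),
\qquad\sum_\lambda e^{-\frac T2c_2(\lambda)}\leq M(T).
\]
Unless $\lambda$ is a power of the determinant, we have $d_\lambda^{2-2g}\leq4^{1-g}$.
Consequently
\[
\bE\big[\tr e^{t\Omega_{\rho,\lambda}}\big]
=\frac{\sum_{n\in\Z}e^{-\frac T2n^2}\tr e^{t\Omega_{\rho,\det^n}}+O(4^{-g})}
{\theta(e^{-T/2})+O(4^{-g})}.
\]
The numerator is at most $e^{2T}M(T/2)$ and the denominator is at least $1$. Equations
\eqref{eq:genus1} and \eqref{eq:genus2} now follow from Proposition~\ref{prop:laplace},
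\eqref{eq:det} and \eqref{eq:square}.

It remains to see that the limit $v$ of the variance is positive. Write the limit in
\eqref{eq:genus1} as $e^{-t/2}m$. Completing the square,
\[
m=\frac{e^{t^2/(2TN^2)}}{\theta(e^{-T/2})}\sum_{n\in\Z}
e^{-\frac T2\left(n+\frac t{TN}\right)^2}.
\]
By Poisson summation, the periodic function $u\mapsto\sum_ne^{-\frac T2(n+u)^2}$ has
positive Fourier coefficients, so it is largest at $u=0$. Since $t<T$, we obtain
$m^2\leq e^{t/N^2}$. Hence
\[
e^tv=\frac{e^t}{N^2}+1-\frac1{N^2}-m^2
\geq\frac1{N^2}\,e^t+\Big(1-\frac1{N^2}\Big)e^0-e^{t/N^2}>0,
\]
because the exponential is strictly convex and $N\geq2$.
\end{proof}

\begin{thebibliography}{Lem25}

\bibitem[BG15]{BG} A.~Bufetov and V.~Gorin.
Representations of classical Lie groups and quantized free convolution.
\emph{Geom. Funct. Anal.} 25 (2015), 763--814.

\bibitem[Dah17]{Dah17} A.~Dahlqvist.
Integration formulas for Brownian motion on classical compact Lie groups.
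\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1971--1990.

\bibitem[Dah26]{Dah26} A.~Dahlqvist.
Large $N$ limit of Wilson loops on orientable closed surfaces in the light of
Koike--Schur--Weyl duality and spin networks. arXiv:2603.11374, 2026.

\bibitem[DL23]{DL} A.~Dahlqvist and T.~Lemoine.
Large $N$ limit of Yang--Mills partition function and Wilson loops on compact surfaces.
\emph{Probab. Math. Phys.} 4 (2023), 849--890.

\bibitem[Dri89]{Dri} B.~K. Driver.
YM$_2$: continuum expectations, lattice convergence, and lassos.
\emph{Comm. Math. Phys.} 123 (1989), 575--616.

\bibitem[Far08]{Far} J.~Faraut.
\emph{Analysis on Lie Groups: An Introduction}. Cambridge University Press, 2008.

\bibitem[FH91]{FH} W.~Fulton and J.~Harris.
\emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem[Hal18]{Hal} B.~C. Hall.
The large-$N$ limit for two-dimensional Yang--Mills theory.
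\emph{Comm. Math. Phys.} 363 (2018), 789--828.

\bibitem[Lem22]{Lem22} T.~Lemoine.
Large $N$ behaviour of the two-dimensional Yang--Mills partition function.
\emph{Combin. Probab. Comput.} 31 (2022), 144--165.

\bibitem[Lem25]{Lem25} T.~Lemoine.
Almost flat highest weights and application to Wilson loops on compact surfaces.
\emph{Probab. Theory Related Fields} (2025), doi:10.1007/s00440-025-01388-3.
arXiv:2303.11286.

\bibitem[LM25]{LM} T.~Lemoine and M.~Ma\"ida.
Gaussian measure on the dual of $\U(N)$, random partitions, and topological expansion of
the partition function. \emph{Ann. Probab.} 53 (2025).

\bibitem[L\'ev03]{Lev03} T.~L\'evy.
Yang--Mills measure on compact surfaces. \emph{Mem. Amer. Math. Soc.} 166 (2003).

\bibitem[L\'ev08]{Lev08} T.~L\'evy.
Schur--Weyl duality and the heat kernel measure on the unitary group.
\emph{Adv. Math.} 218 (2008), 537--575.

\bibitem[L\'ev26]{Lev26} T.~L\'evy.
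A combinatorial formula for Wilson loop expectations on compact surfaces.
arXiv:2603.08509, 2026.

\bibitem[PP68]{PP} A.~M. Perelomov and V.~S. Popov.
Casimir operators for semisimple Lie groups.
\emph{Math. USSR-Izv.} 2 (1968), 1313--1335.

\bibitem[Sen97]{Sen} A.~Sengupta.
Gauge theory on compact surfaces. \emph{Mem. Amer. Math. Soc.} 126 (1997).

\bibitem[Xu97]{Xu} F.~Xu.
A random matrix model from two-dimensional Yang--Mills theory.
\emph{Comm. Math. Phys.} 190 (1997), 287--307.

\end{thebibliography}

\end{document}
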